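\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lra}[1]{\langle #1\rangle}

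\title{On invariance of number for quadratically enriched excess intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quadratically enriched Fulton--MacPherson formula for sections with an arbitrary zero scheme $Z$. Its multiplicities are explicit bilinear forms attached to the Rees valuations of $Z$. We show that a very ample residual intersection problem with base scheme $Z$ satisfies invariance of number if and only if these multiplicities vanish. This condition depends only on the abstract scheme $Z$, and it forces the excess contribution to be hyperbolic. We also interpret the local index in the $5$-conics problem, and show that the analogous count of quadric surfaces is not invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Invariance of number in the presence of excess}
Let $V$ be a vector bundle of rank $n$ on a smooth projective $n$-fold $X$ over a field $k$. Many enumerative problems ask for the zeros of a section $\sigma$ that is forced to vanish on a fixed scheme $Z$ of degenerate solutions. Fulton and MacPherson \cite{FM,Fulton} showed that, in the general situation, $Z$ absorbs
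\[
\int c(V)\cap s(Z,X)
\]
of the zeros, where $s(Z,X)$ is the Segre class. Their formula holds however singular $Z$ is, and its value does not depend on $\sigma$.

When $V$ is relatively oriented, the remaining zeros have a count in the Grothendieck--Witt group,
\begin{equation}\label{eq:count}
N(\sigma)=\sum_{p\notin Z,\ \sigma(p)=0}\Tr_{k(p)/k}\lra{\Jac\sigma(p)}
=n^{\A^1}(V)-\ind_Z\sigma\ \in\ \GW(k).
\end{equation}
Here $n^{\A^1}(V)$ is the $\A^1$-Euler number and $\ind_Z\sigma$ is the contribution of $Z$ \cite{BW-Euler}. Bachmann and Wickelgren \cite{BW} discovered that $N(\sigma)$ can depend on $\sigma$. By a computation over $\mathbb F_{31}$, they showed that it does for five quadrics in $\PP^5$ containing a plane. They also showed that it does not for the $3264$ conics tangent to five conics.

They raised four questions. Which excess intersection problems have a quadratic enrichment \cite[\S1.3]{BW}? Is there an enriched version of the Fulton--MacPherson theory of Segre classes and distinguished varieties, and does odd dimension explain why some excess contributions are hyperbolic \cite[\S1.7]{BW}? What is the geometric meaning of the local index in the $5$-conics problem \cite[Question 3.2]{BW}?

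The excess formulas of \cite{Fasel-excess,DJK} require $Z$ to be regularly embedded, and \cite[Theorem 5.7]{BW} requires $\dim Z=1$. We give a formula with no condition on the singularities or the dimension of $Z$, and use it to address the first three questions. The fourth is settled by a direct computation.

\subsection{Organization}
The next four subsections state the results of \S\S\ref{sec:mult}--\ref{sec:tangency} in order. We then discuss related work and fix conventions.

\subsection{Witt multiplicities of a normal cone (\S\ref{sec:mult})}
Let $I$ be the ideal of $Z$ and $C$ its normal cone. The \emph{Rees valuations} of $Z$ are the valuations $v$ of the prime divisors lying over $Z$ in the normalized blow-up of $I$. Their centers on $X$ are the distinguished varieties. Define the \emph{weight} of $v$ to be
\[
w(v)=n\,v(I)-A(v),
\]
where $A(v)$ is the log discrepancy. The weight attached to a generically reduced component of $Z$ is its dimension.

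To each irreducible component $E_j$ of $\PP(C)$ we attach a \emph{Witt multiplicity} in a twisted Witt group of $k(E_j)$. It is
\[
\mu_j=\sum_{v\text{ over }E_j,\ w(v)\text{ even}}\Tr_{k(v)/k(E_j)}\lra{\rho_v},
\]
where $\rho_v$ is a Poincar\'e residue. We call $Z$ \emph{odd} if every $\mu_j$ is zero. This holds, for instance, if all the weights are odd. Oddness does not depend on the embedding of $Z$ (Proposition \ref{prop:intrinsic}).

A smooth variety is odd exactly when its dimension is odd. For singular schemes the dimension does not decide the matter. The doubled Veronese surface is odd, while four independent lines through a point form a curve which is not.

\subsection{An enriched Fulton--MacPherson formula (\S\ref{sec:formula})}
Now let $V$ have any rank $s$, and replace $n$ by $s$ in the definition of the weights. We call $\sigma$ \emph{adapted} to $Z$ if its components generate a reduction of $I$ near $Z$. A section is always adapted to its own zero scheme. Put
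\[
(P,\xi)=\begin{cases}\big(\PP(C),\ V/\cO(-1)\big)&s\text{ odd},\\
\big(\PP(1\oplus C),\ (\cO\oplus V)/\cO(-1)\big)&s\text{ even},\end{cases}
\]
where $\sigma$ supplies the inclusion of $\cO(-1)$. The Witt multiplicities form a cycle $[P]^{\W}$ in the Gersten--Witt complex of $P$. Let $\pi:P\to Z$ be the projection.

\begin{theorem}[see Theorem \ref{thm:formula} and Corollary \ref{cor:support}]\label{thm:intro-formula}
If $\sigma$ is adapted to $Z$, then its refined Euler class in Witt-sheaf cohomology is
\[
e(V,\sigma)=\pi_*\big(e(\xi)\cap[P]^{\W}\big).
\]
In particular, it is supported on the distinguished varieties of even weight.
\end{theorem}

For $s=n$, Corollary \ref{cor:explicit} turns this into a finite sum of trace forms. The rank of $\ind_Z\sigma$ is classical, so this determines $\ind_Z\sigma$ in $\GW(k)$.

\subsection{Existence of a quadratic enrichment (\S\ref{sec:invariance})}\label{subsec:intro-invariance}
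A \emph{very ample problem with base scheme $Z$} consists of a smooth projective variety $X\supsetneq Z$, a relatively oriented bundle $V$ of rank $\dim X$, and a space $H\subset H^0(X,IV)$ that separates points and tangent vectors on the blow-up (Definition \ref{def:very-ample}). For example, $H^0(X,IV)$ has this property whenever $IV(-1)$ is globally generated.

The problem satisfies \emph{invariance of number} if there are a class $N_0\in\GW(k)$ and a dense open set $H'\subset H$ such that $N(\sigma)=(N_0)_K$ for all extensions $K/k$ and all $\sigma\in H'(K)$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $Z$ be a projective scheme over a perfect field $k$ of characteristic not $2$. The following are equivalent.
\begin{enumerate}
\item $Z$ is odd.
\item The class $\ind_Z\sigma$ is hyperbolic for every smooth variety $X\supsetneq Z$, every extension $K/k$, every relatively oriented bundle of rank $\dim X$ on $X_K$, and every section $\sigma$ adapted to $Z_K$.
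\item Every very ample problem with base scheme $Z$ satisfies invariance of number.
\item Some very ample problem with base scheme $Z$ satisfies invariance of number.
\end{enumerate}
When these conditions hold, the enriched count is
\[
N(\sigma)=n^{\A^1}(V)-\frac12\Big(\int c(V)\cap s(Z,X)\Big)\big(\lra1+\lra{-1}\big).
\]
\end{theorem}

So an excess contribution in a very ample problem is either hyperbolic or varies with the section. This shows what an enriched Segre class can achieve. If $Z$ is odd, the classical Segre class already computes $\ind_Z\sigma$. If $Z$ is not odd, then no expression in $Z\subset X$ and $V$ alone computes $\ind_Z\sigma$ for all adapted sections. In Theorem \ref{thm:intro-formula}, the dependence on $\sigma$ is carried by $\xi$.

When invariance fails, Theorem \ref{thm:partial} determines exactly when the count is still invariant modulo a given power of the fundamental ideal, and when its signature is. It also identifies the discriminant of $N(\sigma)$ with a product of resultants.

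\subsection{Five conics and nine quadrics (\S\ref{sec:tangency})}
The excess scheme of the $5$-conics problem has one Rees valuation, of weight $7$. This gives an enriched solution along the lines of Fulton and MacPherson. In Proposition \ref{prop:conic-index} we show that a solution $Q$ has local index
\[
\Tr_{k(Q)/k}\Big\langle\prod_{i<j}(t_j-t_i)\prod_i(1-\kappa_i)\delta_i\Big\rangle .
\]
Here $t_i$ is the coordinate on $Q\cong\PP^1$ of the $i$th point of tangency, $\kappa_i$ is the ratio of the two curvatures there, and $\delta_i$ is the discriminant of the two other intersection points with the $i$th conic. One dimension higher, the outcome is different.

\begin{theorem}[see Theorem \ref{thm:quadrics}]
In characteristic $0$, the enriched count of the $666841088$ quadric surfaces tangent to nine general quadrics does not satisfy invariance of number. Over $\RR$, neither does its signature.
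\end{theorem}

\subsection{Related work and limits of the method}
The blow-up argument of \cite[\S3]{BW} is the model for the sufficiency of oddness. For smooth $Z$, sufficiency also follows from the known excess formulas and the vanishing of Witt-valued Euler classes in odd rank, which goes back to Ananyevskiy; see \cite[Lemma 4.3]{Levine-Witt}. Lemma \ref{lem:boundary} belongs to the same circle of ideas; compare \cite{Haution}. Blow-ups with smooth centers are studied in \cite{Yang,FY}. Levine \cite{Levine-cone} constructs motivic fundamental classes of arbitrary normal cones by specialization. What we need here is an explicit cycle on the projectivized cone.

Corollary \ref{cor:explicit} is in the spirit of the dynamic intersections of Lazarsfeld \cite{Lazarsfeld} and Pauli \cite{Pauli}. Wall-crossing for real central projections is due to Okonek and Teleman \cite{OT}. Chow forms are related to $\A^1$-degrees of projections in \cite{AK}. Orientations given away from codimension two are used to prove invariance in \cite{SS,KLSW}.

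Our formula lives in Witt-sheaf cohomology. This suffices for counting, but it is not an identity in the Balmer--Witt groups used in \cite[Theorem 5.7]{BW}. The implication from (4) to (1) uses very ampleness. It also matters that the base condition is a subscheme. In even dimension, sections whose $1$-jet at a point is a nonzero multiple of a fixed nondegenerate linear map have a constant index of rank one there.

\subsection{Notation, conventions, and some background}\label{subsec:background}
The field $k$ is perfect of characteristic not $2$. Schemes are separated and of finite type, and varieties are integral. A class in $\GW(K)$ is determined by its rank and its image in $\W(K)$. It is \emph{hyperbolic} if that image is zero. We write $\II\subset\W$ for the fundamental ideal.

A relative orientation of $V$ is an isomorphism $\omega_X\otimes\det V\cong\mathcal L^{\otimes2}$. As in \cite{BW}, $\ind_Z\sigma$ is the degree of the part of the refined Chow--Witt Euler class supported on $Z$.

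For a finitely generated field $F/k$, put $\omega_F=\det\Omega_{F/k}$. A nonzero vector $\rho$ of a line $\Lambda$ over $F$ gives a rank one class $\lra\rho\in\W(F,\Lambda)$. We use freely that twists matter only up to squares. The Gersten--Witt complex of a scheme $T$ with a line bundle $L$ has terms
\[
C_i(T,L)=\bigoplus_{\dim\overline{\{x\}}=i}\W\big(k(x),\omega_{k(x)}\otimes L\big),
\]
and we write $A_i(T,L)$ for its homology. The differential takes residues on the normalization of $\overline{\{x\}}$ and then transfers them. Suppose that $\varpi$ is a uniformizer at a prime divisor $D$, and that $d\varpi\wedge\theta$ generates the $L$-valued top forms there. Our convention is
\begin{equation}\label{eq:residue}
\partial_D\big\langle\tfrac{d\varpi}{\varpi}\wedge\theta\big\rangle=\lra{\theta|_D},\qquad
\partial_D\lra{d\varpi\wedge\theta}=0 .
\end{equation}

Let $\tau=\sum_{i=1}^r\tau_ie_i$ be a section of a bundle on a smooth scheme, transverse to zero, with zero scheme $S$. If $\alpha=\lra{d\tau_1\wedge\dots\wedge d\tau_r\wedge\theta}$ is given by a local generator, put
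\[
\alpha/d\tau=\big\langle\theta|_S\otimes(e_1\wedge\dots\wedge e_r)^{-1}\big\rangle .
\]
We use the following standard facts. See \cite{Fasel-thesis}, or \cite[\S\S2--3]{Fasel-lectures} and \cite{Feld} with Milnor--Witt $K$-theory in negative degrees.

\begin{enumerate}
\item[(W1)] Proper pushforward and smooth pullback are maps of complexes. Pushforward is the transfer at points with finite residue extension, and zero at other points. For a separable extension the transfer is the trace. Pullback sends $\lra\theta$ to $\lra{\theta\wedge\phi\otimes\phi^{-1}}$, where $\phi$ generates the relative canonical bundle. Both commute with the boundary maps $\partial:A_i(T\setminus T')\to A_{i-1}(T')$ for closed $T'\subset T$.

\item[(W2)] Pullback along a vector bundle $p:F\to T$ is an isomorphism on homology. For $F$ of even rank put $e(F)\cap\alpha=(p^*)^{-1}0_*\alpha$. By (W1), this operation commutes with $\partial$. Moreover $e(F)\cap\alpha=\alpha/d\tau$, provided that the hypotheses defining $\alpha/d\tau$ hold on the support of $\alpha$ near each zero of the section $\tau$.

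\item[(W3)] If $X$ is smooth of dimension $n$ and $Z\subset X$ is closed, then $A_{n-i}(Z,\omega_X^{-1}\otimes L)=H^i_Z(X,\mathbf W(L))$. These groups and their boundary maps are contravariant for all maps of smooth schemes. The unit is $[X]=\lra{\Omega\otimes\Omega^{-1}}$, for any rational top form $\Omega\ne0$, and $e(F)\cap[X]$ is the usual Euler class. The refined Euler class $e(V,\sigma)$ is the pullback of the Thom class along $\sigma$. It equals $[X]/d\sigma$ when $\sigma$ is transverse to zero.
\end{enumerate}

The formula in (W2), including its sign, can be checked directly. Take the boundary of $\frac{dt}{t}\wedge\alpha$ on the closure of the graph of $\tau/t$ in $F\times\PP^1$, and push it to $F$. The result is $p^*(\alpha/d\tau)-0_*\alpha$.

We also use that, for a purely transcendental extension $F'/F$, the maps $\W(F)\to\W(F')$ and $\W(F)/\II^m\to\W(F')/\II^m$ are injective.

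\section{Witt multiplicities of a normal cone}\label{sec:mult}

Let $X$ be smooth of pure dimension $n$, and let $Z\subset X$ be a nowhere dense closed subscheme with ideal $I$ and normal cone $C$. Let $\pi:Y\to X$ be the blow-up of $I$, and $E=\PP(C)$ its exceptional divisor. Put $U=X\setminus Z=Y\setminus E$. For an integer $s$, the line bundle
\[
M_s=\pi^*\omega_X^{-1}\otimes\cO(-sE)
\]
restricts canonically to $\omega_U^{-1}$. We may therefore regard $[U]$ as an element of $A_n(U,M_s)$.

\begin{definition}
Put $\mu_s(Z,X)=\partial[U]\in A_{n-1}(E,M_s)$. Its coefficients at the irreducible components $E_j$ of $E$ are the \emph{Witt multiplicities} in rank $s$. When $s=n$ we denote them by $\mu_j$. We say that $Z$ is \emph{odd} if $\mu_n(Z,X)=0$.
\end{definition}

The coefficients are well defined because $E$ has pure dimension $n-1$, so that $A_{n-1}(E,M_s)$ is a subgroup of $C_{n-1}(E,M_s)$. By (W1), the formation of $\mu_s$ commutes with smooth pullback on $X$.

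Let $v$ be a Rees valuation, $D_v$ the corresponding divisor on the normalization $Y^\nu$, and $\varpi$ a uniformizer. Let $f$ and $\Omega$ be local generators of the pullbacks of $\cO(-E)$ and $\omega_X$. The log discrepancy $A(v)$ is one more than the order of $\Omega$ along $D_v$, as a top form on $Y^\nu$. Put $w_s(v)=s\,v(I)-A(v)$. Then $f^{-s}\Omega$ has order $-w_s(v)-1$ along $D_v$, and we can define
\[
\rho_v=\Res_{D_v}\big(\varpi^{w_s(v)}f^{-s}\Omega\big)\otimes f^s\Omega^{-1}\ \in\ \omega_{k(v)}\otimes M_s .
\]
If $w_s(v)$ is even, then $\rho_v$ is independent of the choices up to a square.

\begin{proposition}\label{prop:multiplicity}
The coefficient of $\mu_s(Z,X)$ at $E_j$ is $\sum\Tr_{k(v)/k(E_j)}\lra{\rho_v}$, where the sum runs over the Rees valuations $v$ over $E_j$ with $w_s(v)$ even.
\end{proposition}

\begin{proof}
The section $f^s\Omega^{-1}$ generates $M_s$ at $v$, and $[U]=\lra{f^{-s}\Omega\otimes f^s\Omega^{-1}}$. By \eqref{eq:residue}, its residue along $D_v$ is $\lra{\rho_v}$ if $w_s(v)$ is even, and zero otherwise.
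\end{proof}

Next we add a variable. Let $X'=\A^1\times X$, with coordinate $z$ on $\A^1$, and embed $Z$ as $0\times Z$. Its ideal is $I'=(z)+I$ and its normal cone is $1\oplus C$.

\begin{lemma}\label{lem:stabilize}
The components $E_j'$ of $\PP(1\oplus C)$ correspond bijectively to the $E_j$, with the same images in $Z$ and with $k(E_j')=k(E_j)(u)$. Up to sign, the coefficients of $\mu_{s+1}(Z,X')$ are the extensions of those of $\mu_s(Z,X)$. In particular, one of these cycles vanishes if and only if the other does.
\end{lemma}

\begin{proof}
For a local section $f$ of $I$, let $Y_f$ be the chart of $Y$ on which $f$ generates $I$. The corresponding chart of the blow-up of $I'$ is $\A^1\times Y_f$, with coordinate $u=z/f$. These charts cover $\PP(1\oplus C)$ apart from the vertex $\PP(1\oplus0)=Z$. Since $\dim Z<n$, they contain all of its generic points. On such a chart,
\begin{equation}\label{eq:stabilize}
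f^{-s-1}\,dz\wedge\Omega=du\wedge f^{-s}\Omega .
\end{equation}
Now use that $\partial$ commutes with pullback along $\A^1\times Y_f\to Y_f$.
\end{proof}

\begin{proposition}\label{prop:intrinsic}
Whether $Z$ is odd does not depend on $X$.
\end{proposition}

\begin{proof}
Two embeddings can both be compared with the diagonal embedding in the product. So let $g:X_1\to X$ be smooth of relative dimension $m$, and let $Z\subset X_1$ map identically to $Z\subset X$.

The vanishing of the multiplicities is Zariski local. The map $Z\to g^{-1}(Z)$ is a section of a smooth morphism. It is therefore cut out locally by functions $z_1,\dots,z_m$ on $X_1$ whose differentials form a basis of $\Omega_{X_1/X}$. After shrinking, $(z_1,\dots,z_m,g):X_1\to\A^m\times X$ is \'etale, and the preimage of $0\times Z$ is $Z$. This map identifies the two exceptional divisors, and hence their multiplicities. Now apply Lemma \ref{lem:stabilize} $m$ times.
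\end{proof}

In the following examples $s=n$.

\begin{example}\label{ex:reduced}
A generically reduced component of $Z$ of dimension $d$ is generically smooth. It is the center of exactly one Rees valuation, which has $v(I)=1$ and $A(v)=n-d$. So its weight is $d$. Its Witt multiplicity is zero for $d$ odd and has rank one for $d$ even.
\end{example}

\begin{example}\label{ex:power}
Let $I$ be the $a$th power of the ideal of a smooth subvariety of dimension $d$. There is one Rees valuation, of weight $(a-1)n+d$, and the blow-up is smooth. Thus $Z$ is odd exactly when this integer is odd.
\end{example}

\begin{example}
The Rees valuations of a monomial ideal can be read from the facets of its Newton polyhedron. For $(xy,x^3)$ in the plane they are $\operatorname{ord}_x$ and the monomial valuation with $v(x)=1$, $v(y)=2$. Their weights are $1$ and $3$. This scheme is odd, which accounts for the hyperbolic form in \cite[Example 5.9]{BW}.

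For the union of the coordinate axes in $\A^n$, with $n\ge3$, there are $n$ valuations of weight $1$ and one more, the order of vanishing at the origin. The last has weight $2n-n=n$. Its residue field is generated by ratios of the monomials $x_ix_j$ with $i\ne j$, so its multiplicity has rank one when $n$ is even. This reduced curve is therefore odd if and only if $n$ is odd.
\end{example}

\section{An enriched Fulton--MacPherson formula}\label{sec:formula}

Keep the notation of \S\ref{sec:mult}, and let $V$ have rank $s$. A section $\sigma$ of $IV$ induces a section $\tilde\sigma$ of $\tilde V=\pi^*V(-E)$.

\begin{definition}
The section $\sigma$ is \emph{adapted} to $Z$ if $\tilde\sigma$ has no zero on $E$.
\end{definition}

This says that the components of $\sigma$ generate a reduction of $I$ near $Z$. In that case $Z$ is, as a set, open and closed in the zero locus. In this section we remove the other zeros from $X$, so that
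\[
e(V,\sigma)\in A_{n-s}\big(Z,\omega_X^{-1}\otimes\det V^*\big).
\]
Now $\tilde\sigma$ vanishes nowhere, and $\xi=\pi^*V/\cO(E)$ is a bundle of rank $s-1$ on $Y$, with $\cO(E)\otimes\det\xi=\pi^*\det V$.

Both $Z$ and the zero scheme of $\sigma$ pull back to $E$, so they have the same Segre class \cite[Proposition 4.2]{Fulton}. Hence, when $\ind_Z\sigma$ is defined, its rank is $\int c(V)\cap s(Z,X)$ by \cite[Proposition 6.1]{Fulton}.

\begin{lemma}\label{lem:boundary}
If $s$ is odd, then $e(V,\sigma)=\partial\big(e(\xi|_U)\cap[U]\big)$, where $\partial$ is the boundary map for $Z\subset X$.
\end{lemma}

\begin{proof}
By (W3), both sides are pulled back along $\sigma$ from the corresponding classes for the tautological section $x$ on the total space of $V$. It suffices to treat that case. There both sides are cycles of top dimension on the zero section. We may therefore shrink $X$ and choose a frame $e_1,\dots,e_s$, so that $x=\sum x_ie_i$. Use the volume form $dx_1\wedge\dots\wedge dx_s\wedge\Omega$ and the frame to trivialize the twists. The left side is then $\lra\Omega$.

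Let $\tau$ be the image of $e_s$ in $\xi=V/\cO x$. It vanishes exactly where $x_1=\dots=x_{s-1}=0$ and $x_s\ne0$. Near this locus $\tau=-\sum_{i<s}(x_i/x_s)\bar e_i$, so $\tau$ is transverse to zero, with Jacobian $(-x_s)^{1-s}$. This is a square because $s$ is odd.

The identification $\det\xi=\det V$ sends $\bar e_1\wedge\dots\wedge\bar e_{s-1}$ to
\[
x\wedge e_1\wedge\dots\wedge e_{s-1}=x_s\,e_1\wedge\dots\wedge e_s .
\]
By (W2), the Euler class of $\xi$ is thus represented by $\lra{\frac{dx_s}{x_s}\wedge\Omega}$ on the punctured $x_s$-axis. Its boundary is $\lra\Omega$.
\end{proof}

For $s$ even, consider the section $\sigma'=(z,\sigma)$ of $V'=\cO\oplus V$ on $X'=\A^1\times X$. It is adapted to $Z$. Indeed, its transform is $(u,\sigma/f)$ on the charts of Lemma \ref{lem:stabilize}, and its first component is a unit at the vertex. Let $\pi'$ and $\xi'$ be the associated blow-up and quotient bundle.

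\begin{theorem}\label{thm:formula}
Let $\sigma$ be adapted to $Z$. In $A_{n-s}(Z,\omega_X^{-1}\otimes\det V^*)$ we have
\[
e(V,\sigma)=\begin{cases}\pi_*\big(e(\xi)\cap\mu_s(Z,X)\big)&s\text{ odd},\\[2pt]
\pi'_*\big(e(\xi')\cap\mu_{s+1}(Z,X')\big)&s\text{ even}.\end{cases}
\]
\end{theorem}

\begin{proof}
Suppose $s$ is odd. Then $\xi$ has even rank, and $M_s\otimes\det\xi^*$ differs from $\pi^*(\omega_X^{-1}\otimes\det V^*)$ by the square $\cO((1-s)E)$. Over $U$ this identification is the one used in Lemma \ref{lem:boundary}. Write $\partial_X$ and $\partial_Y$ for the boundary maps of $Z\subset X$ and $E\subset Y$. The map $\pi$ is proper and is an isomorphism over $U$, so $\partial_X=\pi_*\partial_Y$ by (W1). Since $\xi$ is a bundle on all of $Y$, (W2) gives
\[
e(V,\sigma)=\partial_X\big(e(\xi)\cap[U]\big)=\pi_*\partial_Y\big(e(\xi)\cap[U]\big)=\pi_*\big(e(\xi)\cap\partial_Y[U]\big).
\]

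Suppose $s$ is even. Thom classes are multiplicative, and multiplication by $e(\cO,z)$ is pushforward along $0\times X\subset X'$. Hence $e(V',\sigma')=e(V,\sigma)$, where $\omega_{X'}$ is identified with $\omega_X$ by $dz\wedge\Omega\leftrightarrow\Omega$. Apply the odd case to $\sigma'$.
\end{proof}

The cycle $[P]^{\W}$ of the introduction is $\mu_s(Z,X)$ for $s$ odd and $\mu_{s+1}(Z,X')$ for $s$ even.

\begin{corollary}\label{cor:support}
The class $e(V,\sigma)$ is the image of a canonical class on the union of the centers of the Rees valuations with $w_s(v)$ even. If an integer annihilates $\mu_s(Z,X)$, then it annihilates $e(V,\sigma)$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:formula} with Proposition \ref{prop:multiplicity} and Lemma \ref{lem:stabilize}, forming the cap product on the support of $[P]^{\W}$.
\end{proof}

We now make the formula explicit. Suppose that $s=n$, that $Z$ is proper, and that $V$ is relatively oriented. Let $D_v^\circ\subset D_v$ be the dense open set where both $Y^\nu$ and the reduced preimage of $Z$ are smooth. Let $\tau$ be a section of $V$ with no zero on $Z$. Assume that for each $v$ of even weight, the image of $\tau$ in $\xi|_{D_v}$ has only simple zeros, all lying in $D_v^\circ$. By Bertini's theorem, a general $\tau$ has these properties if $k$ has characteristic $0$ and $V$ is globally generated.

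At such a zero $y$, choose $f$, $\Omega$ and a local equation $\varpi$ of $D_v$. Choose also a frame $e_1=\sigma/f,e_2,\dots,e_n$ of the pullback of $V$, arranging that $\Omega\otimes e_1\wedge\dots\wedge e_n$ is a square for the orientation. Write $\tau=\sum\tau_ie_i$, and define $c_y\in k(y)^\times$ by
\[
\Res_{D_v}\big(\varpi^{w(v)}f^{-n}\Omega\big)=c_y\,d\tau_2\wedge\dots\wedge d\tau_n\quad\text{at }y .
\]

\begin{corollary}\label{cor:explicit}
In $\W(k)$ we have
\[
\ind_Z\sigma=\sum_{w(v)\text{ even}}\ \sum_{y\in D_v}\Tr_{k(y)/k}\big\langle(-\tau_1(y))^{n-1}c_y\big\rangle .
\]
\end{corollary}

\begin{proof}
The proof of Theorem \ref{thm:formula} applies without change to the normalized blow-up, on which $\partial[U]$ is the sum of the $\lra{\rho_v}$ with $w(v)$ even. For $n$ odd the claim then follows from (W2).

For $n$ even, apply the odd case to $\sigma'=ze_0+\sigma$ and $\tau'=e_0+\tau$. The image of $\tau'$ in $\xi'$ has no zero at the vertex, because $\tau$ has no zero on $Z$. Elsewhere use the frame $ue_0+e_1,\,-e_0,\,e_2,\dots,e_n$, whose determinant is $e_0\wedge e_1\wedge\dots\wedge e_n$. The coordinates of $\tau'$ are $\tau_1,\ \tau_1u-1,\ \tau_2,\dots,\tau_n$. So the zeros are the points $u=1/\tau_1(y)$ over the $y$. By \eqref{eq:stabilize}, the new residue is $-du$ wedged with the old one. The new constant is therefore $-c_y/\tau_1(y)$.
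\end{proof}

\section{Existence of a quadratic enrichment}\label{sec:invariance}

We show that the Witt multiplicities can be recovered from the way the count varies with $\sigma$.

\subsection{Very ample systems}
Let $Y$ be any projective variety of dimension $n\ge1$, let $F$ be a bundle of rank $n$ on $Y$, and let $H\subset H^0(Y,F)$ be a subspace.

\begin{definition}\label{def:very-ample}
The system $H$ is \emph{very ample} if $H_{\bar k}\to H^0(T,F|_T)$ is surjective for every subscheme $T\subset Y_{\bar k}$ of length two. A problem $(X,Z,V,H)$ is very ample if $H$ is a very ample system of sections of $\tilde V$ on the blow-up of $Z$.
\end{definition}

\begin{lemma}\label{lem:exist}
If $\cO(1)$ is very ample on $X$ and $IV(-1)$ is globally generated, then $H^0(X,IV)$ is very ample on the blow-up. Every projective scheme $Z$ is the base scheme of a very ample problem.
\end{lemma}

\begin{proof}
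Work over $\bar k$. Products of sections of $IV(-1)$ and $\cO(1)$ span $IV\otimes\cO_{T'}$ for every $T'\subset X$ of length at most two. Let $T\subset Y$ have length two. If $T$ embeds in $X$, then $IV\otimes\cO_T$ surjects onto $\tilde V|_T$. Otherwise $T$ lies in the fiber over a point $x$. This fiber is embedded in projective space by $I\otimes k(x)$, so $IV\otimes k(x)$ surjects onto $\tilde V|_T$.

For the last claim, embed $Z$ in $\PP^n$ with $n>\dim Z$ odd, and take $V=\cO(2d)^{\oplus n}$ for large $d$.
\end{proof}

From now on $H$ is very ample. View it as an affine space, and consider the incidence variety
\[
Y\xleftarrow{\ p\ }\cI=\{(y,\sigma):\sigma(y)=0\}\xrightarrow{\ q\ }H .
\]
The map $p$ is the vector bundle $\ker(H\otimes\cO_Y\to F)$. So $\cI$ is a variety of the same dimension as $H$, and $q$ is proper.

\begin{lemma}\label{lem:walls}
The map $q$ is generically \'etale. If $S_1,\dots,S_r$ are distinct prime divisors of $Y$, then $q$ maps the $p^{-1}(S_j)$ birationally onto distinct hypersurfaces $\Delta_j\subset H$.
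\end{lemma}

\begin{proof}
Work over $\bar k$; since $k$ is perfect, reduced schemes stay reduced. Let $H_y$ be the space of sections vanishing at $y$. Vanishing at a second point, or along a tangent direction at $y$, imposes $n$ independent conditions on $H_y$. If $y$ is a smooth point of $Y$, its tangent directions form a $\PP^{n-1}$. So a general $\sigma\in H_y$ has a simple zero at $y$, and $q$ is \'etale at $(y,\sigma)$.

Let $y$ be a smooth point of the reduced scheme $S=\bigcup S_j$. The other points of $S$, and the tangent directions to $S$ at $y$, form families of dimension less than $n$. So for general $\sigma\in H_y$ the zero scheme of $\sigma|_S$ is the reduced point $y$. The proper map $p^{-1}(S)\to H$ is then a closed immersion over a neighborhood of $\sigma$. We can take $y$ on any component of $S$, which proves the second claim.
\end{proof}

\subsection{Wall-crossing}
Let $\alpha\in C_n(Y,\det F)=\W(k(Y),\omega_{k(Y)}\otimes\det F)$. At the generic point of $\cI$, the Jacobian of the universal section is a nonzero element of $\omega_{k(Y)}\otimes\det F\otimes k(\cI)$. Dividing by it gives the \emph{generic count with weight $\alpha$},
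\[
N_\alpha=\Tr_{k(\cI)/k(H)}(\alpha/\Jac)\in\W(k(H)).
\]

\begin{proposition}\label{prop:wall}
Let $S_1,\dots,S_r$ be prime divisors whose union contains the support of $\partial\alpha$. Then $k(\Delta_j)$ is purely transcendental over $k(S_j)$, and the residue of $N_\alpha$ along $\Delta_j$ is the extension of $\partial_{S_j}\alpha$ multiplied by a rank one form. The residues of $N_\alpha$ along all other prime divisors of $H$ vanish. Consequently $N_\alpha$ comes from $\W(k)$ if and only if $\partial\alpha=0$.
\end{proposition}

\begin{proof}
Choose linear coordinates $t_1,\dots,t_m$ on $H$. They trivialize $\omega_H$ and identify the relative canonical bundle of $p$ with $p^*\det F$. Thus $p^*\alpha\in C_m(\cI,\cO)$. We claim that $q_*p^*\alpha=\pm N_\alpha$.

Order the basis of $H$ so that its first $n$ elements form a frame of $F$ at the generic point of $Y$. Let $x_1,\dots,x_n$ be local coordinates there. Then $\cI$ has equations $t_i+\sum_{l>n}t_lg_{il}(x)=0$ for $i\le n$. On $\cI$ this gives
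\[
dt_1\wedge\dots\wedge dt_m=(-1)^n\Jac\cdot\,dx_1\wedge\dots\wedge dx_n\wedge dt_{n+1}\wedge\dots\wedge dt_m .
\]
The claim now follows from the descriptions of $p^*$ and $q_*$ in (W1).

Since both are maps of complexes, $\partial N_\alpha=\pm q_*p^*\partial\alpha$. By Lemma \ref{lem:walls}, the hypersurfaces $\Delta_j$ are distinct, and $\Delta_j$ is birational to a vector bundle over $S_j$. This gives the stated residues. They all vanish if and only if $\partial\alpha=0$. By (W2), the classes with no residues on the affine space $H$ are exactly those from $\W(k)$.
\end{proof}

\begin{corollary}\label{cor:weights}
Suppose $Y$ is normal. There is a weight $\alpha$ of rank one with $N_\alpha\in\W(k)$ if and only if $K_Y+c_1(F)$ is divisible by $2$ in the class group of $Y$.
\end{corollary}

\begin{proof}
By \eqref{eq:residue}, $\partial\lra\rho=0$ if and only if all coefficients of the divisor of $\rho$ are even.
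\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}
For a very ample problem, let $Y$ be the blow-up and $F=\tilde V$. Let $H^\circ\subset H$ be the open set where all zeros of $\tilde\sigma$ are simple and lie in $U$. It is dense by Lemma \ref{lem:walls}. Sections in $H^\circ$ are adapted to $Z$, and \eqref{eq:count} holds for them.

(1) implies (2). By Proposition \ref{prop:intrinsic}, $\mu_n(Z,X)=0$ for the given $X$. We may assume that $K$ is finitely generated, so that $K=k(B)$ for a smooth variety $B$. After shrinking $B$, the bundle, orientation and section extend to $X\times B$, and the section is adapted to $Z\times B$. The cycle $\mu_n(Z\times B,X\times B)$ is the pullback of $\mu_n(Z,X)$, so it vanishes. By Corollary \ref{cor:support}, the refined Euler class supported on $Z\times B$ vanishes. The Witt class of $\ind_Z\sigma$ is the value of its pushforward at the generic point of $B$, and so is zero.

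(2) implies (3). For $\sigma\in H^\circ(K)$, the class $\ind_Z\sigma$ is hyperbolic of rank $\int c(V)\cap s(Z,X)$. By \eqref{eq:count}, $N(\sigma)$ is given by the formula in the theorem.

(3) implies (4). This follows from Lemma \ref{lem:exist}.

(4) implies (1). The orientation identifies $\det\tilde V$ with $M_n\otimes\pi^*\mathcal L^{\otimes2}$. Under this identification $[U]$ becomes a weight $\alpha\in C_n(Y,\det\tilde V)$ with
\begin{equation}\label{eq:alpha}
\partial\alpha=\mu_n(Z,X),\qquad N_\alpha=N(\sigma_{\mathrm{gen}})\ \text{ in }\W(k(H)),
\end{equation}
where $\sigma_{\mathrm{gen}}$ is the generic section. Invariance of number, applied with $K=k(H)$, says that $N_\alpha$ comes from $\W(k)$. By Proposition \ref{prop:wall}, $\mu_n(Z,X)=0$. \qed

\subsection{Partial invariance}
Let $R_j$ be an irreducible equation of the hypersurface $\Delta_j\subset H$ of sections for which $\tilde\sigma$ has a zero on $E_j$. This is the resultant of $\tilde\sigma|_{E_j}$. By the discriminant of a form we mean its determinant modulo squares.

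\begin{theorem}\label{thm:partial}
Consider a very ample problem with base scheme $Z$.
\begin{enumerate}
\item For $m\ge0$, the Witt class of $N(\sigma)$ satisfies invariance of number modulo $\II^{m+1}$ if and only if every $\mu_j$ lies in $\II^m$.
\item There is $c\in k^\times$ such that, for all $K/k$ and $\sigma\in H^\circ(K)$,
\[
\operatorname{disc}N(\sigma)=c\prod_{\operatorname{rank}\mu_j\text{ odd}}R_j(\sigma)\quad\text{in }K^\times/K^{\times2}.
\]
\item Suppose that some $\mu_j$ has odd rank. If $k$ is a number field, then $N$ takes infinitely many values on $H^\circ(k)$. If $k=\mathbb F_q$, then each of the two forms of the correct rank occurs for a proportion of $H^\circ(\mathbb F_{q^r})$ that tends to $1/2$ as $r\to\infty$.
\item If $k=\RR$, then the signature of $N$ is constant on $H^\circ(\RR)$ if and only if every $\mu_j$ is torsion. In that case it equals the signature of $n^{\A^1}(V)$.
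\end{enumerate}
\end{theorem}

\begin{proof}
Over $H^\circ$ the map $q$ is finite \'etale, and the $N(\sigma)$ are the fibers of the nondegenerate form $(a,b)\mapsto\operatorname{tr}(ab\Jac)$ on the bundle $q_*\mathcal L^{-1}$. Diagonalize this form over the regular local ring of a point $x\in H^\circ$. A regular system of parameters gives a specialization homomorphism $\W(k(H))\to\W(k(x))$ of $\W(k)$-algebras. It preserves $\II$ and sends $\lra u$ to $\lra{u(x)}$ for each unit $u$. So a congruence at the generic point implies the same congruence on all of $H^\circ$. The residues at the generic point are given by \eqref{eq:alpha} and Proposition \ref{prop:wall}.

(1) Residues carry $\II^{m+1}$ into $\II^m$, which proves necessity. Conversely, suppose that all residues of $N_\alpha$ lie in $\II^m$, and that $N_\alpha-N_0\in\II^l$ for some $N_0\in\W(k)$ and $l\le m$. The class of $N_\alpha-N_0$ in $\II^l/\II^{l+1}=K^M_l/2$ \cite{OVV} has no residues on $H$. By homotopy invariance \cite[Proposition 8.6]{Rost} it comes from $k$. So we can change $N_0$ to make $N_\alpha-N_0$ lie in $\II^{l+1}$. Induct on $l$, starting from $l=0$.

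(2) The order of the discriminant along a divisor has the parity of the rank of the residue. Since $k[H]$ is factorial, the formula holds at the generic point. Locally on $H^\circ$ both sides are represented by units, whose ratio is the square of a unit by normality. So the formula specializes.

(3) The product in (2) is nonconstant and geometrically squarefree. Apply Hilbert's irreducibility theorem, or the Lang--Weil estimate, to the double cover it defines and to the quadratic twists of that cover.

(4) If the $\mu_j$ are torsion, then $\ind_Z\sigma$ is zero in $\W(\RR)=\mathbb Z$ by Corollary \ref{cor:support}. Conversely, suppose that the signature is constantly $d$. By the Artin--Lang theorem, $N_\alpha-d$ has signature zero at every ordering of $\RR(H)$. By Pfister's local--global principle \cite[Chapter VIII]{Lam}, it is torsion. Hence so are its residues, and so are the $\mu_j$.
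\end{proof}

\begin{example}
Consider $n$ quadrics in $\PP^n$ containing a fixed plane, with $n\ge3$ odd, as in \cite[\S2]{BW}. This problem is very ample by Lemma \ref{lem:exist}. Its only Witt multiplicity has rank one, by Example \ref{ex:reduced}. So invariance of number fails for every such $n$ and every $k$. The discriminant of the count is a constant times the resultant which vanishes when the map $N_{\PP^2}\PP^n\to\cO(2)^{\oplus n}$ drops rank somewhere. This explains the two values found in \cite[Examples 2.6 and 2.7]{BW}.

Moreover $\omega_Y\otimes\det\tilde V=\pi^*\cO(n-1)\otimes\cO(-3E)$ is not a square. By Corollary \ref{cor:weights}, multiplying the Jacobians by a fixed rational function on $\PP^n$ cannot restore invariance.
\end{example}

\section{Five conics and nine quadrics}\label{sec:tangency}

Identify quadratic forms with symmetric matrices. Let $T(Q,A)$ be the discriminant of the polynomial $\det(Q-\lambda A)$ in $\lambda$. It is the equation of tangency of $Q$ and $A$. It has bidegree $(6,6)$ for conics and $(12,12)$ for quadric surfaces.

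\subsection{Conics tangent to five conics}
Five conics $A_i$ give the section $\sigma=(T(-,A_i))_i$ of $\cO(6)^{\oplus5}$ on $\PP^5$. For general $A_i$ it is adapted to the scheme $Z$ defined by the square of the ideal of the Veronese surface \cite[\S3]{BW}, and $\int c(V)\cap s(Z,\PP^5)=4512$ \cite[Example 9.1.9]{Fulton}. By Example \ref{ex:power} the only weight is $7$, so $Z$ is odd. Part (2) of Theorem \ref{thm:main} gives
\[
N(\sigma)=\frac{7776-4512}{2}\big(\lra1+\lra{-1}\big),
\]
which recovers \cite[Theorem 3.1]{BW}.

We turn to the individual terms. Give $\cO(6)^{\oplus5}$ its standard orientation, taking as coordinates on $\PP^5$ the coefficients of $x^2,xy,xz,y^2,yz,z^2$ in this order. Let $Q$ be a smooth conic which is simply tangent to each smooth conic $A_i$ at one point $p_i$, and meets it transversally in two further points. Assume that the $p_i$ are distinct. They are rational over $K=k(Q)$, so $Q\cong\PP^1_K$. Define:
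\begin{itemize}
\item $t_i\in K$, the value at $p_i$ of an affine coordinate on $Q$;
\item $\kappa_i\in K^\times$, the ratio of curvatures at $p_i$, so that in affine coordinates centered at $p_i$ the conics $Q$ and $A_i$ are $z=by^2+\cdots$ and $z=\kappa_iby^2+\cdots$;
\item $\delta_i\in K^\times/K^{\times2}$, the discriminant of the quadratic \'etale algebra of the two further points.
\end{itemize}

\begin{proposition}\label{prop:conic-index}
The conic $Q$ is a simple zero of $\sigma$, and
\[
\ind_Q\sigma=\Tr_{K/k}\Big\langle\prod_{i<j}(t_j-t_i)\prod_{i=1}^5(1-\kappa_i)\delta_i\Big\rangle .
\]
\end{proposition}

\begin{proof}
Modulo squares, $\Jac\sigma(Q)=\det(d\sigma_i(v_j))/\det(Q,v_1,\dots,v_5)$ for any forms $v_j$ that complete $Q$ to a basis. Rescaling $Q$ or an $A_i$ changes this by a square. So does a linear substitution $g$, since $g$ multiplies $T$ by $(\det g)^8$ and acts on quadratic forms with determinant $(\det g)^4$. We may therefore assume that $Q=xz-y^2$ and $p_i=(1,t_i,t_i^2)$.

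Fix $i$. A unipotent substitution preserving $Q$ moves $p_i$ to $(1,0,0)$. After rescaling, $A_i=xz-\kappa y^2+\beta yz+\gamma z^2$, with $\kappa=\kappa_i$. Then $A_i(1,t,t^2)=t^2\big((1-\kappa)+\beta t+\gamma t^2\big)$, so $\delta_i$ is represented by $\delta=\beta^2-4\gamma(1-\kappa)$. We compute
\[
\det(Q-\lambda A_i)=\tfrac14(\lambda-1)^2(1-\kappa\lambda),\qquad \adj(Q-A_i)=\diag(-\delta/4,\,0,\,0).
\]
At a cubic $(\lambda-1)^2R(\lambda)$, the derivative of the discriminant in the direction of a cubic $P$ is $-4R(1)^3P(1)$. Varying $Q$ in the direction $v$ gives $P(1)=-\delta\,v(p_i)/4$. Hence
\[
d\sigma_i(v)=\tfrac1{64}(1-\kappa)^3\delta\,v(p_i).
\]
Take $(v_1,\dots,v_5)=(x^2,xy,xz,yz,z^2)$. Then $\det(Q,v_1,\dots,v_5)=1$ and $v_j(p_i)=t_i^{j-1}$. The Vandermonde determinant gives the result.
\end{proof}

\subsection{Quadrics tangent to nine quadrics}
Let $k$ have characteristic $0$, and let $B\cong\A^{90}$ be the space of nine-tuples $(A_i)$ of quadratic forms in four variables. Consider the section $\sigma=(T(-,A_i))_i$ of $V=\cO(12)^{\oplus9}$ on $\PP^9$. This bundle is relatively oriented, because $\omega_{\PP^9}\otimes\det V=\cO(98)$. For general $A_i$, Schubert found that $666841088$ smooth quadrics are zeros of $\sigma$ \cite{DP,BFS}. Let $N\in\GW(k(B))$ be the sum of their local indices at the generic point of $B$.

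\begin{theorem}\label{thm:quadrics}
The class $N$ has a residue of rank one along a hypersurface of $B$. In particular, neither $N$ nor its discriminant comes from $k$. For $k=\RR$, the signed count of real solutions takes different values on two nonempty Euclidean open subsets of $B(\RR)$.
\end{theorem}

\begin{proof}
These sections do not form a linear system, so we find the wall directly.

\textbf{Step 1: complete quadrics.} Let $Y$ be obtained from $\PP^9$ by blowing up the rank one locus and then the strict transform of the locus of rank at most two. These have codimensions $6$ and $3$, so $K_{Y/\PP^9}=5E_1+2E_2$. We use the following standard description \cite{DP,Vainsencher}. The variety $Y$ is covered by the $\mathrm{GL}_4$-translates of the chart
\[
Q=g^{T}\diag(1,t_1,t_1t_2,t_1t_2t_3)\,g,\qquad g\text{ upper unitriangular},
\]
on which $E_i=\{t_i=0\}$. A point of $E_1$ is a plane $\Pi$ together with a complete conic $(c,c^*)$ in it. In the chart, $c=\diag(1,t_2,t_2t_3)$ and $c^*=\adj(c)/t_2$. The unique closed orbit of $Y$ lies in $E_1$.

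Let $A$ be general and let $t_1\to0$. Three roots of $\det(Q-\lambda A)$ are asymptotic to $t_1$ times the roots of $\det(c-\lambda A|_\Pi)$, and the fourth tends to $\det(A|_\Pi)/\det A$. Hence
\[
T(Q,A)=t_1^6\det(A|_\Pi)^2\,T(c,A|_\Pi)+O(t_1^7).
\]
Similarly two roots vanish to first order in $t_2$. So $\tilde T=T/(t_1^6t_2^2)$ is regular. At a point $y=(\Pi,c,c^*)$ of $E_1$ it is
\begin{equation}\label{eq:E1}
\tilde T(y,A)=\det(A|_\Pi)^2\,S_y(A),
\end{equation}
where $S_y(A)=T(c,A|_\Pi)/t_2^2$ is a sextic in $A$.

For ternary forms, direct calculation gives $T(c,2x_1x_2)=4c_{33}^2\adj(c)_{11}\adj(c)_{22}$. By covariance, for linear forms $\ell$ and $m$ we get, up to a nonzero constant,
\begin{equation}\label{eq:pair}
S_y(\ell m)=c(\ell|_\Pi\wedge m|_\Pi)^2\;c^*(\ell|_\Pi)\;c^*(m|_\Pi).
\end{equation}
In particular $\tilde T(y,-)\ne0$ for all $y\in E_1$. The set of $y\in Y$ with $\tilde T(y,-)=0$ is closed, invariant, and misses the closed orbit, so it is empty.

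\textbf{Step 2: the boundary of the count.} Let $\cI\subset Y\times B$ be the zero scheme of $\tilde\sigma=(\tilde T(-,A_i))_i$, and let $q:\cI\to B$ be the projection. By Step 1, $\cI$ is a local complete intersection, flat over $Y$, of dimension $90$. It is generically reduced because $T$ is irreducible \cite[Lemma 2.2]{BFS}. So the generic fiber of $q$ is \'etale and consists of smooth quadrics.

Let $\beta\in C_{90}(\cI,\omega_B^{-1})$ be the chain given at the generic points of $\cI$ by $[\PP^9\times B]/d\sigma$ and the orientation. Then $q_*\beta=N$ in $\W(k(B))$. For $\tilde V=V(-6E_1-2E_2)$ we have
\[
\omega_Y\otimes\det\tilde V=\cO(98)\otimes\cO(-49E_1-16E_2).
\]
So the orientation extends over $Y\setminus E_1$. There $\beta$ is the refined Euler class of $\tilde\sigma$, and hence a cycle. Thus $\partial\beta$ is supported over $E_1$.

Let $y=(\Pi,c,c^*)\in E_1$ with $c$ smooth. Then $S_y(A)$ is proportional to the discriminant of the binary quartic $A|_c$, which is absolutely irreducible. Let $\Theta_y\subset\A^{10}$ be its zero set. Let $\mathcal D\subset\cI$ be the closure of the union of the sets $\{y\}\times\Theta_y^9$. It is irreducible of dimension $8+81=89$. By \eqref{eq:E1}, $\cI\to Y$ is smooth at a general point of $\mathcal D$, so $t_1$ is a uniformizer along $\mathcal D$. Since $49$ is odd, $\partial_{\mathcal D}\beta$ has rank one.

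\textbf{Step 3: there is no cancellation.} Work over $\bar k$, with $y$ as above. We claim that if $y'=(\Pi',c',c'^*)\in E_1$ and $\tilde T(y',-)$ vanishes on $\Theta_y$, then $y'=y$.

By \eqref{eq:E1} and irreducibility, $S_{y'}$ is a nonzero multiple of $S_y$. Compare the expressions \eqref{eq:pair} as polynomials in $\ell$, for a general fixed $m$. The quadratic form $c^*(\ell|_\Pi)$ has rank three, so it is irreducible, and it occurs to an odd power. It is therefore proportional to $c'^*(\ell|_{\Pi'})$. Comparing radicals gives $\Pi'=\Pi$. Then $c'^*$ is proportional to $c^*$, and so $y'=y$.

Thus each $y'\in E_1\setminus\{y\}$ imposes nine conditions on $\Theta_y^9$, while $\dim E_1=8$. For a general $b\in\Theta_y^9$, the only point of $q^{-1}(b)$ over $E_1$ is therefore $y$. So $\mathcal D$ maps birationally onto a hypersurface $\Delta\subset B$, and no other divisor of $\cI$ over $E_1$ dominates $\Delta$. From $\partial N=q_*\partial\beta$ we conclude that $\partial_\Delta N$ has rank one.

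Finally let $k=\RR$. Then $\mathcal D$ has a smooth real point, given by a conic with real points and nine general real quadrics tangent to it. So $\RR(\Delta)$ is formally real, and $\partial_\Delta N$ is not torsion. As in the proof of Theorem \ref{thm:partial}(4), the signature cannot be constant on the real points of a dense Zariski open subset of $B$. It is locally constant where all zeros of $\tilde\sigma$ are simple and are smooth quadrics. This proves the last assertion.
\end{proof}

\begin{thebibliography}{KLSW}

\bibitem[AK]{AK} D.~Agostini and M.~Kummer, \emph{Ulrich sheaves, the arithmetic writhe and algebraic isotopies of space curves}, preprint, 2023.

\bibitem[BFS]{BFS} T.~Brysiewicz, C.~Fevola and B.~Sturmfels, \emph{Tangent quadrics in real 3-space}, arXiv:2010.10879.

\bibitem[BW23a]{BW-Euler} T.~Bachmann and K.~Wickelgren, \emph{Euler classes: six-functors formalism, dualities, integrality and linear subspaces of complete intersections}, J. Inst. Math. Jussieu \textbf{22} (2023), 681--746.

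\bibitem[BW23b]{BW} T.~Bachmann and K.~Wickelgren, \emph{On quadratically enriched excess and residual intersections}, J. Reine Angew. Math. \textbf{802} (2023), 77--123. Numbering follows arXiv:2112.05960.

\bibitem[DJK21]{DJK} F.~D\'eglise, F.~Jin and A.~A.~Khan, \emph{Fundamental classes in motivic homotopy theory}, J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem[DP83]{DP} C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties}, in Invariant Theory, Lecture Notes in Math. 996, Springer, 1983.

\bibitem[Fas08]{Fasel-thesis} J.~Fasel, \emph{Groupes de Chow--Witt}, M\'em. Soc. Math. Fr. \textbf{113} (2008).

\bibitem[Fas09]{Fasel-excess} J.~Fasel, \emph{The excess intersection formula for Grothendieck--Witt groups}, Manuscripta Math. \textbf{130} (2009).

\bibitem[Fas20]{Fasel-lectures} J.~Fasel, \emph{Lectures on Chow--Witt groups}, Contemp. Math. \textbf{745} (2020); arXiv:1911.08152.

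\bibitem[Fel20]{Feld} N.~Feld, \emph{Milnor--Witt cycle modules}, J. Pure Appl. Algebra \textbf{224} (2020); arXiv:1811.12163.

\bibitem[FM78]{FM} W.~Fulton and R.~MacPherson, \emph{Defining algebraic intersections}, in Algebraic Geometry (Troms\o, 1977), Lecture Notes in Math. 687, Springer, 1978.

\bibitem[Ful98]{Fulton} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[FY]{FY} J.~Fasel and N.~Yang, \emph{On Tate Milnor--Witt motives}, arXiv:2307.03424.

\bibitem[Hau]{Haution} O.~Haution, \emph{Odd rank vector bundles in eta-periodic motivic homotopy theory}, arXiv:2203.06021.

\bibitem[KLSW]{KLSW} J.~L.~Kass, M.~Levine, J.~P.~Solomon and K.~Wickelgren, \emph{A quadratically enriched count of rational curves}, arXiv:2307.01936.

\bibitem[Lam05]{Lam} T.~Y.~Lam, \emph{Introduction to Quadratic Forms over Fields}, American Mathematical Society, 2005.

\bibitem[Laz81]{Lazarsfeld} R.~Lazarsfeld, \emph{Excess intersection of divisors}, Compositio Math. \textbf{43} (1981).

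\bibitem[Lev19]{Levine-Witt} M.~Levine, \emph{Motivic Euler characteristics and Witt-valued characteristic classes}, Nagoya Math. J. \textbf{236} (2019); arXiv:1806.10108.

\bibitem[Lev21]{Levine-cone} M.~Levine, \emph{The intrinsic stable normal cone}, Algebr. Geom. \textbf{8} (2021).

\bibitem[OT]{OT} C.~Okonek and A.~Teleman, \emph{A wall crossing formula for degrees of real central projections}, arXiv:1206.4271.

\bibitem[OVV07]{OVV} D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. \textbf{165} (2007).

\bibitem[Pau22]{Pauli} S.~Pauli, \emph{Quadratic types and the dynamic Euler number of lines on a quintic threefold}, Adv. Math. \textbf{405} (2022).

\bibitem[Ros96]{Rost} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem[SS06]{SS} E.~Soprunova and F.~Sottile, \emph{Lower bounds for real solutions to sparse polynomial systems}, Adv. Math. \textbf{204} (2006).

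\bibitem[Vai82]{Vainsencher} I.~Vainsencher, \emph{Schubert calculus for complete quadrics}, in Enumerative Geometry and Classical Algebraic Geometry, Progr. Math. 24, Birkh\"auser, 1982.

\bibitem[Yan]{Yang} N.~Yang, \emph{Projective bundle theorem in MW-motivic cohomology}, arXiv:2006.11774.

\end{thebibliography}

\end{document}
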